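# Coincidence searches for black-hole ringdowns with a guaranteed false alarm rate

Claude

*Autonomous unpublished manuscript*

## Abstract

A search for black-hole ringdowns relies on coincidence between detectors to reject non-Gaussian noise, and it must measure its false alarm rate from data that contain signals. Leaving the coincident events in the background estimate costs sensitivity, while discarding them can understate the rate by an arbitrarily large factor. In this paper, I show that both defects are avoided by discarding every coincident event *except the one being assessed* and correcting the live time. The expected number of false alarms then never exceeds its nominal value. This holds for any observation time, any distribution of noise amplitudes, any number of signals, and any ranking statistic. For Poisson-distributed triggers ranked by likelihood ratio, I also show that the method is nearly optimal. It detects at least a fraction $(1-2\Delta\tau/T)e^{-2\Delta\tau(R_1+R_2)}$ of the signals expected from any search with the same guarantee, where $\pm\Delta\tau$ is the coincidence window, $T$ is the observation time, and $R_1,R_2$ are the trigger rates. At the rates of the Caltech 40-meter ringdown search, this fraction is $99.8\%$.

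## I. Introduction

The LIGO and Virgo observatories now record a few gravitational wave signals per week [1]. Short signals dominated by a ringdown are difficult to establish because instrumental transients can have the same shape. Creighton [2] demonstrated this with data from the Caltech 40-meter prototype, and showed that requiring an event in two independent detectors removes most false alarms. He estimated the number remaining as

$$N_0=R_1R_2\,(2\Delta\tau)\,T. \tag{1}$$

This formula predicted about 2 events where 18 were found, an excess that he traced to the duration of the filter response.

Later searches, including those for ringdowns [3], measure the background by sliding the triggers of one detector in time against those of the other. Wąs *et al.* [4] obtained the mean and variance of this estimate for Poisson noise. It is also known that the best ranking of events, for a known noise distribution, is the ratio of signal and noise densities [5]. The remaining difficulty is that signals contribute triggers to the slides. There are three standard treatments:

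- The *inclusive* background keeps all triggers.
- The *exclusive* background drops all triggers that are coincident at zero lag [6,7].
- *Hierarchical removal* drops only the triggers of events louder than the one being assessed [8].

Capano *et al.* [7] compared the first two by simulation and recommended the inclusive background for first detections. Contamination becomes costly when signals are common. Joshi *et al.* [9] found that simulated signals entering the noise model of one search reduced its sensitive volume at high masses by 20–30%.

Finite-sample guarantees are known for shift tests [10] and pooled permutation tests [11], but these leave the signals in the reference sample. Conformal calibration [12] uses a separate calibration set. Removing suspected signals from a permutation background has been proposed in genomics [13], without such a guarantee. I know of no time-slide estimate that removes all other coincident events and has a proven false alarm rate. Nor do I know of a bound showing how well any search can do when its background must be measured.

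The purposes of this paper are (i) to construct such an estimate, and (ii) to prove such a bound and show that the estimate nearly attains it. Several ingredients are borrowed. Adding the tested point to its own reference sample is the basic device of conformal prediction [14]. Applying the Neyman–Pearson lemma conditionally on the observed values goes back to Lehmann and Stein [15]. The quantity I compute is, up to normalization, a compound $p$-value in the sense of Ref. [11].

I begin with the estimate and its false alarm guarantee, and then turn to its sensitivity. After that I apply it to the single-filter search of Ref. [2]. The Appendix treats overlapping noise bursts, data with no trigger model, and larger networks. All results are analytic; I have analyzed no data.

## II. Detection strategy

### A. Triggers and noise

Suppose that detector 1 produces a finite list of triggers $(t_i,a_i)$ and detector 2 a finite list $(u_j,b_j)$, indexed in random order. Here $t_i$ and $u_j$ are times. The *marks* $a_i$ and $b_j$ hold everything else that is recorded, such as the template, the signal-to-noise ratio, or a stretch of filter output. Triggers $i$ and $j$ are *coincident*, or partners, if the delay $\delta_{ij}=u_j-t_i$ lies in a set $W_{ij}=W(a_i,b_j)$. The simplest choice is $W=[-\Delta\tau,\Delta\tau]$. One may take $W$ to be empty for pairs that are too quiet or whose templates disagree.

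Each trigger of detector 2 carries an unobserved label, noise or signal. A *false alarm* is a reported pair whose second trigger is noise. I make one assumption. Let $j$ be a noise trigger, and condition on *the rest* of the data: the list of detector 1, all marks and labels of detector 2, and the times of its other triggers. Then $u_j$ has a probability density satisfying

$$p(u_j\mid\text{rest})\le\lambda_j(u_j). \tag{2}$$

The envelope $\lambda_j$ is a known function, which may depend on the marks and on the list of detector 1.

Stationary Poisson noise independent of the other detector, the model of Refs. [4,7], satisfies Eq. (2) with $\lambda_j=1/T$. If the Poisson rate drifts, one divides the run into epochs and records the epoch in the mark. If the rate for each mark is at most $\Gamma$ times its average over the epoch $E$, one may take $\lambda_j=\Gamma/|E|$ on $E$ and zero elsewhere. This also allows a correlation between the sites, provided that the bound holds for the rate conditioned on detector 1. Nothing is assumed about the distribution of the marks, the noise in detector 1, or the number and strength of the signals.

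### B. The background estimate

For a trigger $k$ of detector 2, define

$$C_k=\bigcup_l\,(t_l+W_{lk}),\qquad \Lambda_k=\int_{C_k}\lambda_k(u)\,du,\qquad \omega_k(u)=\frac{\lambda_k(u)}{1-\Lambda_k}. \tag{3}$$

The set $C_k$ consists of the times at which $k$ would have a partner. None of these quantities depends on the times of the triggers in detector 2. I call $k$ *isolated* if $\Lambda_k<1$ and $u_k\notin C_k$. Triggers with $\Lambda_k\ge1$ are never reported; in practice $W$ is chosen so that $\Lambda_k\ll1$. When $\lambda_k=1/T$, the weight is $\omega_k=1/D_k$, where $D_k=T-|C_k|$ is a live time.

Let $B$ be the set of isolated triggers. The *summary* $\mathcal D$ of the data consists of the list of detector 1, all marks of detector 2, the set $B$, and the times of the triggers outside $B$. It omits the times of the triggers in $B$. Let $A$ be the set of triggers of detector 1 that have no partner outside $B$; it is determined by $\mathcal D$.

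Let $\mathcal D_j$ be the summary obtained by putting $j$ into $B$ and forgetting its time, and let $A_j$ and $B_j=B\cup\{j\}$ be its two sets. The argument rests on two facts, both immediate from the definitions:

- (a) $\mathcal D_j$ is determined by the rest of the data; it does not depend on $u_j$.
- (b) If $j$ is isolated, then $\mathcal D_j=\mathcal D$.

The ranking statistic $S_{lk}(\delta\mid\mathcal D)$ may be any measurable real function of a pair of triggers, their delay, and the summary. Thus it may be trained on the data being searched, including the other coincident events. Define a finite measure $m_{\mathcal D}$ on triples $(l,k,\delta)$ with $l\in A$, $k\in B$, $\delta\in W_{lk}$ by $dm_{\mathcal D}=\omega_k(t_l+\delta)\,d\delta$. The background above a level $s$ is

$$G(s\mid\mathcal D)=\sum_{l\in A}\sum_{k\in B}\int_{W_{lk}}d\delta\;\omega_k(t_l+\delta)\,\mathbf 1[S_{lk}(\delta\mid\mathcal D)\ge s], \tag{4}$$

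where $\mathbf 1[\cdot]$ is one if its argument is true and zero otherwise.

A *candidate* is a coincident pair $(i,j)$ with $\Lambda_j<1$ and $i\in A_j$; the second condition says that $i$ has no other partner. To each candidate I assign

$$\mu_{ij}=G\bigl(S_{ij}(\delta_{ij}\mid\mathcal D_j)\,\big|\,\mathcal D_j\bigr). \tag{5}$$

Its false alarm rate is $\mu_{ij}/T$, and it is reported if $\mu_{ij}\le\alpha$.

In words, one removes all other zero-lag coincidences, keeps the candidate's own triggers, and counts the louder coincidences over all slides. For a fixed ranking, the exclusive background is computed once. Each candidate then adds only the pairs that contain one of its own triggers.

### C. The false alarm guarantee

*Under assumption (2), the number $V$ of false alarms satisfies*

$$\langle V\rangle\le\alpha \tag{6}$$

*for every $\alpha>0$.* The same is true conditionally on the marks, the labels, and the list of detector 1. In particular, the probability of any false alarm is at most $\alpha$.

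To prove this, fix a noise trigger $j$ with $\Lambda_j<1$. Let $F_j(u)$ be the number of reported pairs that would contain $j$ if its time were $u$:

$$F_j(u)=\sum_{i\in A_j}\mathbf 1[u-t_i\in W_{ij}]\;\mathbf 1\bigl[G\bigl(S_{ij}(u-t_i\mid\mathcal D_j)\mid\mathcal D_j\bigr)\le\alpha\bigr].$$

By (a), this function is determined by the rest of the data. Equation (2) gives $P(j\in B\mid\text{rest})\ge1-\Lambda_j$, and therefore

$$\langle F_j(u_j)\mid\text{rest}\rangle\le\int F_j\lambda_j\,du=(1-\Lambda_j)\int F_j\omega_j\,du\le P(j\in B\mid\text{rest})\int F_j\omega_j\,du. \tag{7}$$

Now sum over the noise triggers and average. Enlarging the sum to include any isolated signal triggers can only increase it, so

$$\langle V\rangle\le\Bigl\langle\sum_{j\in B}\int F_j\omega_j\,du\Bigr\rangle=\bigl\langle m_{\mathcal D}\{G(S\mid\mathcal D)\le\alpha\}\bigr\rangle. \tag{8}$$

The equality follows from (b): every term of the sum refers to the same summary, and hence to the same $A$, $S$, and $G$.

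Finally, $G(s)=m_{\mathcal D}\{S\ge s\}$ is nonincreasing. Let $s_0=\inf\{s:G(s)\le\alpha\}$. If $G(s_0)\le\alpha$, the set in Eq. (8) is $\{S\ge s_0\}$ and has measure $G(s_0)$. Otherwise it is $\{S>s_0\}$ and has measure $\lim_{s\downarrow s_0}G(s)$. In both cases

$$m_{\mathcal D}\{G(S\mid\mathcal D)\le\alpha\}\le\alpha, \tag{9}$$

which proves Eq. (6). Every step remains valid under the stated conditioning.

One may also break ties in $S$ by the value of $\delta$. Equation (9) then follows by repeating the last argument within the level set $S=s_0$. Because $m_{\mathcal D}$ has a density in $\delta$, the left side of Eq. (9) then equals the smaller of $\alpha$ and the total mass.

### D. The fraction of false alarms in a catalog

When detections are numerous, one may prefer to limit the fraction of them that are false. The proof above allows the threshold to be a positive function $\alpha(\mathcal D_j)$. Dividing $F_j$ by this function gives

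$$\Bigl\langle\sum_{\text{candidates, }j\text{ noise}}\frac{\mathbf 1[\mu_{ij}\le\alpha(\mathcal D_j)]}{\alpha(\mathcal D_j)}\Bigr\rangle\le1. \tag{10}$$

Call a candidate *simple* if neither of its triggers has another partner. Take a ranking that does not depend on the summary, and choose $q>0$. Let $r_j-1$ be the number of simple candidates with $\mu\le q$ when the search is run on the summary $\mathcal D_j$. Report each simple candidate with $\mu_{ij}\le qr_j$. *The expected fraction of false alarms in this catalog is at most $q$*, an empty catalog counting as zero.

Indeed, putting a simple candidate into the background leaves the other candidates intact and cannot lower their values of $\mu$. The $r_j-1$ candidates just counted therefore have $\mu\le q$ in the actual data, and they are reported. A catalog that contains $(i,j)$ thus has at least $r_j$ entries. Its false fraction is at most $\sum\mathbf 1[\mu_{ij}\le qr_j]/r_j$, summed as in Eq. (10), and this has mean at most $q$. The argument follows the pattern of Ref. [16]. No model of the source population is needed.

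## III. Sensitivity

In this section I take $\lambda_j=1/T$ and treat time as a circle of length $T$, as in cyclic time slides. The ranking does not depend on the summary, and $w$ denotes the supremum of the window lengths $|W(a,b)|$.

### A. Comparison with existing estimates

The inclusive estimate $\mu^{\rm inc}$ is given by Eqs. (4) and (5) with the sums extended over all triggers and with weight $1/T$. The hierarchical estimate $\mu^{\rm hier}$, in its most generous form, omits from these sums the triggers of all louder zero-lag coincidences. For a simple candidate, both sums contain all of $A_j\times B_j$. With $D=\min_kD_k$, it follows that

$$\mu\le\frac TD\,\mu^{\rm hier}\le\frac TD\,\mu^{\rm inc}. \tag{11}$$

If detector 1 has $R_1T$ triggers and $R_1w<1$, then $T/D\le(1-R_1w)^{-1}$. For the search of Ref. [2] with $w=20\,$ms, this factor is $1.001$. Thus the new estimate is never appreciably worse than either of the others. Equations (6) and (11) also prove that hierarchical removal is safe for simple candidates, up to the same factor.

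The new estimate can be much better. Let $W=[-\Delta\tau,\Delta\tau]$ and $S=\rho_1^2+\rho_2^2$, where $\rho_1,\rho_2$ are the signal-to-noise ratios. Suppose that the triggers come from $n$ well-separated signals with different values of $\rho_1$ and with values of $S$ that differ only infinitesimally. Equation (5) assigns $\mu=w/(T-nw)$ to every signal, so all $n$ are reported once $\alpha$ reaches this value.

Now any two of these signals give two cross pairs, one of which outranks every zero-lag event. The $r$th quietest signal therefore has $\mu^{\rm hier}\ge[1+r(r-1)/2]\,w/T$. Hierarchical removal reports at most $1+(2\alpha T/w)^{1/2}$ signals, however large $n$ is.

The exclusive estimate avoids this loss, but it does not satisfy Eq. (6). Suppose that detector 1 has one noise trigger and detector 2 has $n$. A coincidence occurs with probability $1-(1-w/T)^n\simeq nw/T$, and when it does the exclusive background is empty. Even if such an event is assigned $\mu=w/T$ instead of zero, false alarms are about $n$ times too frequent.

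### B. A bound on all searches

To compare with every possible search, I need a model for the signals. Let the noise triggers of the two detectors be independent Poisson processes with intensities $\nu_1(da)\,dt/T$ and $\nu_2(db)\,du/T$. Waves that trigger only one detector are included in these. Let the signals be an independent Poisson process of pairs $(t,a)$, $(t+\delta,b)$, with $\delta\in W(a,b)$ and intensity

$$L(a,b,\delta)\,\nu_1(da)\,\nu_2(db)\,\frac{dt\,d\delta}{T^2}. \tag{12}$$

All three processes have finite total intensity and are otherwise arbitrary. The function $L$ is the ratio of the signal density to the density of accidental coincidences.

A search is any rule, possibly random, that selects pairs from the two lists. I call it *calibrated* if $\langle V\rangle\le\alpha$ for every fixed set of signals and noise marks, the noise times being independent and uniform. This is the guarantee that time slides are meant to supply, and the search of Sec. II has it. A competing search may use full knowledge of $\nu_1$, $\nu_2$, and $L$, provided that it is calibrated.

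Let $h_1(a)$ be the mean number of triggers in detector 2, noise or signal, that would be partners of a trigger with mark $a$ placed at a fixed time. Define $h_2(b)$ likewise, and let $h=\sup h_1+\sup h_2$. If $R_1$ and $R_2$ are the total trigger rates, then $h\le w(R_1+R_2)$.

*Let $N_\star$ be the expected number of signals reported by the search of Sec. II with $S=L$ and ties broken by $\delta$. Let $N$ be the expected number reported by any calibrated search. Then*

$$N_\star\ge\eta N,\qquad\eta=(1-w/T)\,e^{-h}. \tag{13}$$

The proof uses the Mecke formula [17]. For a Poisson process $\Pi$ with intensity $\kappa$ and a nonnegative function $f$, it states that

$$\Bigl\langle\sum_{x\in\Pi}f(x,\Pi)\Bigr\rangle=\int\kappa(dx)\,\langle f(x,\Pi\cup\{x\})\rangle .$$

There are four steps.

*Counting signals by accidental pairs.* Adding a signal to the data has the same effect on the two lists as adding two noise triggers with the same times and marks. Apply the Mecke formula once to the signal process, and then to the two noise processes. By Eq. (12) the resulting integrals agree, so for any search

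$$N=\Bigl\langle\sum_{l,k\ {\rm noise}}L_{lk}(\delta_{lk})\,\mathbf 1[(l,k)\text{ reported}]\Bigr\rangle. \tag{14}$$

Here $L_{lk}(\delta)=L(a_l,b_k,\delta)$, which I set to zero outside $W_{lk}$.

*The upper bound.* Condition on the signals and the noise marks. Each $\delta_{lk}$ is then uniform on the circle. Let $\phi_{lk}(\delta)$ be the probability that the noise pair $(l,k)$ is reported, given also $\delta_{lk}=\delta$. Calibration requires

$$\sum_{l,k\ \rm noise}\int_{W_{lk}}\phi_{lk}\,\frac{d\delta}{T}\le\alpha, \tag{15}$$

and the conditional mean of the sum in Eq. (14) is $\sum\int L_{lk}\phi_{lk}\,d\delta/T$.

By the Neyman–Pearson lemma, this mean is largest when the triples $(l,k,\delta)$ are accepted in decreasing order of $L$ until the allowance $\alpha$ is used up. The maximizer is $\phi^*_{lk}(\delta)=\mathbf 1[g_{lk}(\delta)\le\alpha]$. Here $g_{lk}(\delta)$ is the measure, with weight $d\delta/T$, of the noise triples ranked at least as high as $(l,k,\delta)$. Hence

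$$N\le N_{\max}\equiv\Bigl\langle\sum_{l,k\ \rm noise}\int_{W_{lk}}L_{lk}\,\phi^*_{lk}\,\frac{d\delta}{T}\Bigr\rangle. \tag{16}$$

Note that $\phi^*$ depends only on the noise marks, and that adding noise triggers cannot increase it.

*The proposed search.* For uniform times, both inequalities in Eq. (7) are equalities. They remain so if each term of $F_j$ is restricted to noise triggers $i$ and multiplied by $L_{ij}(u-t_i)$. Every signal trigger has a partner, so $A$ and $B$ contain only noise. Equation (14) therefore becomes

$$N_\star=\Bigl\langle\sum_{l\in A}\sum_{k\in B}\int_{W_{lk}}L_{lk}\,\mathbf 1[G(S_{lk}\mid\mathcal D)\le\alpha]\,\frac{d\delta}{D_k}\Bigr\rangle. \tag{17}$$

By the remark following Eq. (9), the indicator is the Neyman–Pearson solution on $A\times B$ for the constraint $\sum\int\phi\,d\delta/D_k\le\alpha$. The function $(D_k/T)\phi^*_{lk}$ lies between zero and one and obeys this constraint. Thus

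$$N_\star\ge\Bigl\langle\sum_{l,k\ \rm noise}\mathbf 1[l\in A,\ k\in B]\int_{W_{lk}}L_{lk}\,\phi^*_{lk}\,\frac{d\delta}{T}\Bigr\rangle. \tag{18}$$

*The cost of isolation.* Equations (16) and (18) differ only by the requirement that $l$ and $k$ have no partners. Apply the Mecke formula to both, with added noise triggers $(t,a)$ and $(u,b)$. The requirement is that $u-t\notin W(a,b)$, and that neither added trigger has a partner among the other triggers.

The second condition is the event $E$ that the combined Poisson process of noise and signals has no point in a certain region. The intensity of that region is at most $h_1(a)+h_2(b)\le h$. Let $\phi^\circ$ be the value of $\phi^*$ computed after deleting the points in the region. Then $\phi^\circ$ is independent of $E$, equals $\phi^*$ on $E$, and is never smaller than $\phi^*$. Consequently

$$\langle\phi^*\,\mathbf 1[E]\rangle=P(E)\,\langle\phi^\circ\rangle\ge e^{-h}\langle\phi^*\rangle .$$

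The mean $\langle\phi^*\rangle$ does not depend on $t$ or $u$. Averaging the first condition over these times gives a factor of at least $1-w/T$. Hence $N_\star\ge\eta N_{\max}$, which proves Eq. (13).

The quantity $N_{\max}$ is computed from a background that contains no signals other than the one being assessed. Equation (13) therefore says that coincident signals affect the detection efficiency only through the factor $\eta$.

If $L$ is known only to within a factor $e^{\pm\epsilon}$, the comparison leading to Eq. (18) loses at most a factor $e^{-2\epsilon}$. The guarantee (6) is unaffected by any error in the ranking.

## IV. Single filter search

Having established the general results, I now apply them to the search of Ref. [2]. That search used one ringdown filter, with a central frequency of $520\,$Hz and a quality factor of 12. It had $T\simeq9\,$h, $\Delta\tau=10\,$ms, and $R_1\simeq R_2\simeq0.05\,{\rm s}^{-1}$ above a signal-to-noise ratio of 5. Events were ranked by $\rho=\min(\rho_1,\rho_2)$.

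Suppose first that coincidence is tested on peak times, and that the noise triggers are Poisson. Then $W=[-\Delta\tau,\Delta\tau]$, and $C_k=C$ is the same for all triggers. For a simple candidate, Eq. (5) reduces to

$$\mu=(n_1+1)(n_2+1)\,\frac{2\Delta\tau}{T-|C|}. \tag{19}$$

Here $n_1$ and $n_2$ count the triggers in each detector that have no partner and have signal-to-noise ratio at least $\rho$. Equation (19) is the rigorous replacement for Eq. (1). The example at the end of Sec. III A shows that the added ones cannot be dropped.

For example, Ref. [2] found about four single-detector events per hour above $\rho=11$. A candidate at that level would have $n_1\simeq n_2\simeq36$ and $\mu\simeq8\times10^{-4}$.

Reference [2] actually tested coincidence on every threshold crossing. To describe this, let a trigger be a cluster of crossings, and let $E_a$ and $E_b$ be the sets of times, relative to the trigger times, at which the outputs exceed the threshold. Then

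$$W(a,b)=\{x-y+z:\ x\in E_a,\ y\in E_b,\ |z|\le\Delta\tau\}. \tag{20}$$

For intervals of lengths $d_a$ and $d_b$, the window has length $d_a+d_b+2\Delta\tau$. The 18 observed coincidences correspond to a mean window of about $0.22\,$s, rather than the $0.02\,$s used in Eq. (1). Equation (4) integrates over the actual window of each pair, so it accounts for this effect with no additional veto.

Finally, take peak-time coincidence with the ranking $L$ in place of $\min(\rho_1,\rho_2)$. Then $h\le2\Delta\tau(R_1+R_2)=0.002$ and $\eta\simeq0.998$. The data challenge of Ref. [7], with rates of about $0.01\,{\rm s}^{-1}$ and $w=0.1\,$s, gives the same value. In either setting, no calibrated search can raise the expected number of detections by more than about $0.2\%$.

## V. Conclusions

I have shown that a coincidence search need not choose between a contaminated background and an unreliable one. If each candidate is compared with the isolated triggers together with its own, the expected number of false alarms is bounded by its nominal value at any observation time. The estimate is never appreciably worse than hierarchical removal, and it can be much better. With likelihood-ratio ranking, it detects nearly as many signals as any calibrated search can.

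The results have several limits:

- The optimality statement concerns two detectors with stationary Poisson noise, and attaining it requires a good approximation to $L$. It does not cover searches that extrapolate an assumed noise tail at the expense of calibration.
- Signals that fail the coincidence test remain in the background. They can cost sensitivity, although Eq. (6) still holds.
- Stationarity alone cannot replace Eq. (2). If both detectors produce the same rigid pattern of well-separated triggers with independent random offsets, all of the triggers occasionally coincide and imitate many signals at once.
- The gain over hierarchical removal on real data remains to be measured. It may be small when signals are few.

## Appendix: Extensions

### 1. Overlapping noise bursts

Suppose that noise bursts in detector 2 form a stationary Poisson process on the circle, independent of detector 1 and of the signals. Each burst disturbs the filter output over an interval. Overlapping intervals are merged into one trigger, whose mark includes its total duration $d_k$. A trigger that contains a signal is labeled as signal.

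Given their number and shapes, the noise bursts have independent uniform times. Change variables to one time for each trigger and the offsets of the bursts within it. The Jacobian is one. Given all other variables, the time of a noise trigger $j$ is therefore uniform over the positions at which it overlaps no other trigger. Trigger $k$ excludes a set of length at most $d_j+d_k$, so Eq. (2) holds with

$$\lambda_j=\Bigl[T-\sum_{k\ne j}(d_j+d_k)\Bigr]^{-1}, \tag{A1}$$

whenever the bracket is positive. Averaging over unrecorded details of the bursts preserves this bound.

### 2. Data with no trigger model

Divide the filter outputs into blocks $(x_i,y_i)$. Let $\mathcal N$ be the set of blocks in which detector 2 contains no signal, and suppose that at most $\bar m$ blocks lie outside $\mathcal N$. Assume that, given $\mathcal N$, all the $x_i$, and the $y_i$ outside $\mathcal N$, the remaining $y_i$ are exchangeable. This holds for *any* stationary noise with a finite dependence time, independent of detector 1 and of the signals, if the blocks have equal length and are separated by more than that time.

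Choose fixed functions $f(x,y)\in\{0,1\}$ and $S(x,y)$ to flag and to rank a pair of blocks. Write $f_{kl}=f(x_k,y_l)$ and $S_{kl}=S(x_k,y_l)$. For a set $Q$ of blocks, define

$$d_Q(k,l)=|Q|-\bar m-\sum_{r\in Q}(f_{kr}+f_{rl}),\qquad G_Q(s)=\sum_{\substack{k,l\in Q\\ f_{kl}=1,\ S_{kl}\ge s}}\frac1{d_Q(k,l)}. \tag{A2}$$

A term with $d_Q\le0$ is taken to be infinite. Let $P=\{i:f_{ii}=0\}$ and $P_i=P\cup\{i\}$. Report a flagged block $i$ if $G_{P_i}(S_{ii})\le\alpha$. *The number $V$ of reported blocks in $\mathcal N$ again satisfies $\langle V\rangle\le\alpha$.*

To see this, note that a reported block $i$ has $d_{P_i}(i,i)>0$. At least that many blocks $j\in P\cap\mathcal N$ have $f_{ij}=f_{ji}=0$. Therefore

$$V\le\sum_{\substack{i,j\in\mathcal N\\ i\ne j}}\frac{\mathbf 1[f_{ii}=1,\ f_{jj}=f_{ij}=f_{ji}=0,\ G_{P_i}(S_{ii})\le\alpha]}{d_{P_i}(i,i)}.$$

In each term exchange $y_i$ and $y_j$, which does not change its mean. After the exchange, $i$ and $j$ are both unflagged, so the old set $P_i$ is the new set $P$. The collections of $x$ and $y$ values in this set are unchanged, and so is the function $G$. The old pair $(i,i)$ has become the pair $(i,j)$. Dropping the remaining restrictions gives

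$$\langle V\rangle\le\Bigl\langle\sum_{i,j\in P}\frac{f_{ij}\,\mathbf 1[G_P(S_{ij})\le\alpha]}{d_P(i,j)}\Bigr\rangle\le\alpha .$$

The last step holds because the sum is at most the value of $G_P$ at its lowest-ranked nonzero term.

### 3. More than two detectors

Let detectors $2,\dots,K$ each satisfy Eq. (2), with the rest of the data now including all other detectors. Define isolation relative to detector 1. A candidate consists of a trigger $i$ and one partner from each other detector, where $i$ has no further partners. Form its summary by putting all $K-1$ partners into the isolated sets, and use the product of their weights $\omega$ in Eq. (4).

This summary does not depend on any of the $K-1$ times, so Eq. (7) can be applied to each in turn. Once all $K-1$ triggers are isolated, the summary equals $\mathcal D$ and Eq. (9) applies. The expected number of reported candidates whose $K-1$ partners are all noise is therefore at most $\alpha$.
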